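\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
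\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}

\title{An exact Hirzebruch-Riemann-Roch formula for matrix factorizations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Euler characteristic of the $\Hom$-space between two matrix factorizations over a power series ring of any characteristic $p$, as an integer and not only modulo $p$. For an isolated singularity the answer is an explicit convergent series of Grothendieck residues, built from arbitrary lifts of the matrices to characteristic zero. Its first term is the formula of Polishchuk and Vaintrob. We deduce it from a Riemann-Roch theorem with supports that holds for every potential. We also obtain exact forms of the Cardy condition and of the $G$-equivariant formula, with no restriction on the order of $G$.
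\end{abstract}

\section*{Introduction}

Let $k$ be a field of characteristic $p\ge0$, and let $w$ belong to the maximal ideal $\m$ of $R=k[[x_1,\dots,x_n]]$. A \emph{matrix factorization} of $w$ is a finite free $\Z/2$-graded $R$-module $E$ with an odd operator $\de_E$ whose square is $w$. Morphisms up to homotopy between two of them form a $\Z/2$-graded space $\Hom^*(E,F)$. When it is finite-dimensional, we denote its Euler characteristic by $\chi(E,F)$.

For $p=0$ and an isolated singularity $w$, Polishchuk and Vaintrob \cite[Thm.\ 4.1.4]{PV} proved that
\begin{equation}\label{PV-eq}
\chi(E,F)=(-1)^{\binom n2}\Res\begin{bmatrix}\str(\pa_n\de_E\cdots\pa_1\de_E)\,\str(\pa_n\de_F\cdots\pa_1\de_F)\,dx\\ \pa_1w,\dots,\pa_nw\end{bmatrix},
\end{equation}
where $dx=dx_1\cdots dx_n$. They also gave a version for traces of endomorphisms (the Cardy condition) and a version for finite groups of symmetries. Other proofs were found by Dyckerhoff and Murfet \cite{DM} and by Brown and Walker \cite{BW2}, who work with supports. Global versions in characteristic zero can be found in \cite{CKS,Sho}.

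Carqueville and Murfet \cite[Sec.\ 9]{CM} proved the Cardy condition over an arbitrary ground ring, under a finiteness assumption on the Milnor ring. In particular, \eqref{PV-eq} extends to characteristic $p>0$. But it is then an identity in $k$, and gives $\chi(E,F)$ only modulo $p$. One cannot recover the integer by lifting to characteristic zero, because matrix factorizations need not lift. The integer has been studied by geometric methods, namely intersection theory in the graded case \cite{MPSW} and \'etale cohomology \cite{W}; an $\ell$-adic Chern character is constructed in \cite{BRTV}. As far as we know, no formula for it in terms of the matrices was available.

In this paper we give such a formula. Let $\OO$ be a complete discrete valuation ring of characteristic zero with residue field $k$ and uniformizer $\pi$, for instance the Witt vectors if $k$ is perfect and $p>0$. Choose any lift $W\in\OO[[x]]$ of $w$, and any odd matrix $\de$ over $\OO[[x]]$ lifting $\de_E$. We do not ask that $\de^2=W$, so all we know about the error $\eps=\de^2-W$ is that it is divisible by $\pi$. For $j\ge0$ set
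\begin{equation}\label{c-eq}
c_j(E)=\frac1{(n+j)!}\sum_{\sigma\in S_n}\ \sum_{j_0+\dots+j_n=j}\sgn(\sigma)\,
\str\bigl(\eps^{j_n}\,\pa_{\sigma(n)}\de\ \eps^{j_{n-1}}\cdots\pa_{\sigma(1)}\de\ \eps^{j_0}\bigr).
\end{equation}
Take a second set of variables $y$, and put $u_i=y_i-x_i$ and
$$v_i=\frac{W(x_1,\dots,x_{i-1},y_i,\dots,y_n)-W(x_1,\dots,x_i,y_{i+1},\dots,y_n)}{y_i-x_i}.$$
When the Milnor number $\mu=\dim R/(\pa_1w,\dots,\pa_nw)$ is finite, define
\begin{equation}\label{Resm-eq}
\Res_m(a,b)=\sum_{\ga_1+\dots+\ga_n=m}\ga_1!\cdots\ga_n!\,
\Res\begin{bmatrix}a(x)\,b(y)\,dy\,dx\\ u_1^{\ga_1+1},\dots,u_n^{\ga_n+1},v_1^{\ga_1+1},\dots,v_n^{\ga_n+1}\end{bmatrix}.
\end{equation}
Our formula (Theorem \ref{closed-thm}) is the following equality in the fraction field of $\OO$:
\begin{equation}\label{main-eq}
\chi(E,F)=(-1)^{\binom n2}\sum_{i,j\ge0}(-1)^j\Res_{i+j}\bigl(c_i(E),c_j(F)\bigr).
\end{equation}
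It holds for all $p$ and $n$, all $\OO$ and all choices of lifts. The pairing $\Res_0$ is the usual residue pairing, so for $p=0$ and constant lifts to $\OO=k[[\pi]]$ we recover \eqref{PV-eq}, with the Chern characters in the antisymmetrized form of \cite[Cor.\ 3.2.4]{PV}. For $p>0$ an explicitly bounded number of terms determines $\chi(E,F)$. An isolated singularity in characteristic $p$ may have $\mu=\infty$, but this case reduces to the previous one (Remark \ref{tjurina-rem}).

We derive \eqref{main-eq} from a theorem with no hypothesis on $w$. To a factorization $E$ supported on a closed set $Z$ we attach, by an explicit formula, a class $\ch_Z(E)$ in a twisted de Rham cohomology space $H_Z(W)$ over a field of characteristic zero. Theorem \ref{HRR-thm} states that
\begin{equation}\label{HRR-eq}
\chi(E,F)=\langle\ch_Z(E^*),\ch_{Z'}(F)\rangle
\end{equation}
for $E$ and $F$ supported on sets $Z$ and $Z'$ with $Z\cap Z'=\{\m\}$. This covers every pair for which the left-hand side is defined. If $\mu<\infty$, the Chern characters lie in $\mu$-dimensional spaces and the pairing is perfect (Proposition \ref{mu-prop}). Theorem \ref{cardy-thm} extends \eqref{HRR-eq} to Brauer traces of endomorphisms and symmetries, wild ones included.

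By completion and Cohen's structure theorem, \eqref{HRR-eq} applies to every regular local ring containing a field. We do not obtain a formula for regular local rings of mixed characteristic.

Several ingredients are borrowed. The Chern character is Quillen's superconnection form \cite{Q}, which was adapted to matrix factorizations in characteristic zero in \cite{BW1}. The $p$-adic twisted de Rham complex goes back to Dwork \cite{Dw}, and the relation between the potential $\sum z_af_a$ and cohomology with supports on $f=0$ is classical (see \cite{AS}). The pairings \eqref{Resm-eq} play the role of Saito's higher residue pairings \cite{Sa}, whose connection with matrix factorizations is due to Shklyarov \cite{Shk} and Brown and Walker \cite{BW2}. That periodic invariants of a lift depend only on its reduction is the crystalline principle, established for dg-categories and $p>2$ by Petrov and Vologodsky \cite{PeV}. Our proofs are direct and do not use the results of these papers. The main point is that Quillen's form of an approximate factorization and its Laplace transform both converge when the twisting parameter lies in a certain annulus.

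Section 1 collects facts on supports and deforms a complex with finite-dimensional cohomology to a sum of Koszul complexes. In section 2 we define the spaces $H_Z(W)$ and their pairing, and in section 3 the Chern character. The Riemann-Roch formulas are proved in section 4.

\bigskip\noindent
\emph{Notations and conventions.} Commutators and tensor products obey the sign rule. We denote by $K$ the fraction field of $\OO$ and by $|\cdot|$ the absolute value on $\overline K$, normalized by $|p|=1/p$ if $p>0$. Put $\om=p^{-1/(p-1)}$ if $p>0$, and $\om=1$ if $p=0$. For $p>0$ Legendre's formula says that $|m!|=\om^{m-s(m)}$, where $s(m)$ is the sum of the digits of $m$ in base $p$. Hence in all cases
\begin{equation}\label{fact-eq}
\om^m\le|m!|\le(m+1)\om^m .
\end{equation}
We fix a finite extension $L$ of $K$ and $t\in L$ such that $\la=t^2$ satisfies
\begin{equation}\label{annulus-eq}
\om<|\la|<\om/|\pi| .
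\end{equation}
If $p$ is odd and $\pi=p$, one can take $t=1$. We write $A=\OO[[x_1,\dots,x_n]]$.

\section{Matrix factorizations}

\subsection{Supports}

We write $\MF(w)$ for the category of matrix factorizations of $w$ over $R$. Potentials add under tensor product. The dual $E^*$ of $E=(\de_0,\de_1)$ is the factorization $(\de_1^T,-\de_0^T)$ of $-w$, and $\Hom^*(E,F)$ is the cohomology of the complex $F\ot E^*$ (see \cite[Sec.\ 2.2]{PV}). We denote by $\{a,b\}$ the exterior algebra on one odd generator $\theta$ with the operator $a\iota+b\theta$, where $\iota=\pa/\pa\theta$. Thus $\Kos(x)=\bigotimes_i\{x_i,0\}$ is the Koszul complex.

The \emph{support} $\Supp E\subset\Spec R$ is the zero set of the ideal of all $f\in R$ such that $f\cdot\mathrm{id}_E=[\de_E,h]$ for some odd $h$. We say that $E$ is supported on a closed set $Z$ if $\Supp E\subset Z$.

\begin{lem}\label{supp-lem}
Let $E,F\in\MF(w)$.

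(i) A prime $\p$ lies in $\Supp E$ if and only if $w\in\p$ and the complex $E\ot k(\p)$ is not acyclic. In particular, $\Supp E^*=\Supp E$.

(ii) If $w=0$, then $\Supp E$ is the support of the module $H(E)$.

(iii) $\Hom^*(E,F)$ is finite-dimensional if and only if $\Supp E\cap\Supp F\subset\{\m\}$.
\end{lem}

\begin{proof}
(i) We have $\p\notin\Supp E$ exactly when $E_\p$ is contractible. If $w\notin\p$, the operator equal to $w^{-1}\de_E$ on the even part and to zero on the odd part is a contraction. Suppose that $w\in\p$ and $E\ot k(\p)$ is acyclic, and lift a contraction of this complex to an operator $h$ on $E_\p$. Then $[\de_E,h]$ is invertible and commutes with $\de_E$, so $h[\de_E,h]^{-1}$ is a contraction. The converse is clear.

(ii) In an acyclic $\Z/2$-graded complex of finite free modules over a regular local ring, the cycles are syzygies of arbitrarily high order. So they are free and the complex is contractible.

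(iii) By (i) and the K\"unneth formula, $\Supp(F\ot E^*)=\Supp E\cap\Supp F$. Now apply (ii).
\end{proof}

\subsection{Deformation to Koszul complexes}

We use the perturbation lemma in the following form (see \cite{Cr}). Suppose that a complex $(C,d)$ deformation retracts onto a complex $H$ with homotopy $\kappa$, and that $b$ is an odd operator with $(d+b)^2=0$ and $\kappa b$ nilpotent. Then $(C,d+b)$ is homotopy equivalent to $H$ with a modified differential. The next lemma is an algebraic variant of Atiyah's rotation trick \cite{At}. The use of perturbation to get models of finite rank follows \cite{DM}.

\begin{lem}\label{def-lem}
Let $C\in\MF(0)$ be supported on $\{\m\}$. There are a $\Z/2$-graded complex $M$ of finite free $R[s]$-modules and $N\ge1$ such that every $x_i^N$ is null-homotopic on $M$, and there are homotopy equivalences
$$M|_{s=1}\simeq C,\qquad M|_{s=0}\simeq H(C)\ot_k\Kos(x).$$
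\end{lem}

\begin{proof}
Let $S=k[s,y_1,\dots,y_n]$. Consider $P=S\ot_kC\ot_k\bigwedge(\theta_1,\dots,\theta_n)$ with the differential $\de_C+b$, where $b=\sum_i(y_i-sx_i)\iota_i$ and $x_i$ acts on $C$. Choose a $k$-linear deformation retraction of $C$ onto $H(C)$. Since $b$ lowers the degree in $\theta$, the perturbation lemma gives an $S$-linear homotopy equivalence of $P$ with a complex $M'$ whose underlying module is $S\ot H(C)\ot\bigwedge(\theta)$. This module is free of finite rank.

On $P$ we have $y_i-sx_i=[\de_C+b,\theta_i]$. For large $N$ we also have $x_i^N=[\de_C,h_i]$ with $h_i$ linear over $R$, and then $[b,h_i]=0$. Hence $y_i^N$ is null-homotopic on $P$, and so on $M'$. Put $M=R[s]\ot_SM'$, where $y_i\mapsto x_i$.

We have $P|_{s=0}=C\ot_k\Kos(y)$, which gives the second equivalence. For $s=1$ the operator $b$ makes $P$ a finite resolution of the $k[y]$-module $C$, on which $y_i$ acts as $x_i$. So there is a $k[y]$-linear quasi-isomorphism $M'|_{s=1}\to C$. The cohomology is killed by a power of $(y)$ and $R$ is flat over $k[y]$, so the induced map $M|_{s=1}\to C$ is also a quasi-isomorphism. Its cone is contractible by Lemma \ref{supp-lem}(ii).
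\end{proof}

\section{Twisted de Rham cohomology}

\subsection{Cohomology with supports}

For $g\in A$ let $A_g$ be the $\pi$-adic completion of $A[1/g]$. It has no $\pi$-torsion, and $A_g/\pi=R[1/g]$. Put
$$\Omega_g=L\ot_\OO A_g\ot\textstyle\bigwedge(dx_1,\dots,dx_n).$$
This is a Banach algebra over $L$ whose unit ball consists of the forms with coefficients in $\OO_L\ot A_g$. The de Rham differential $d$ is continuous on it.

For a finite family $f=(f_a)$ in $A$, let $Z(f)\subset\Spec R$ be the zero set of its reduction. Introduce odd variables $e_a$ of degree one with $de_a=0$. For a set $I$ of indices write $e_I=\prod_{a\in I}e_a$ and $f_I=\prod_{a\in I}f_a$. For $W\in A$ we define the complex
$$\CC(f,W)=\bigoplus_Ie_I\,\Omega_{f_I},\qquad\nabla=d-\la\,dW+\sum_ae_a .$$
If $(f,f')$ is the concatenation of two families, we have morphisms of complexes
$$\CC(f,W)\ot\CC(f',W')\to\CC((f,f'),W+W'),\qquad\CC((f,f'),W)\to\CC(f,W).$$
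The first is multiplication, and the second sets the variables $e'_a$ to zero.

\begin{lem}\label{cech-lem}
If $Z(f)\subset Z(f')$, then $\CC((f,f'),W)\to\CC(f,W)$ is a quasi-isomorphism. The same holds for the \v Cech differential $\sum e_a$ alone.
\end{lem}

\begin{proof}
Filtering by the degree in $dx$ reduces the first assertion to the second. We may assume that $f'$ consists of one element $g$. The kernel is then a sum of copies of $L\ot\bigoplus_Ie_IA_{gf_I}$. Modulo $\pi$, the complex $\bigoplus_Ie_IA_{gf_I}$ is the augmented \v Cech complex of an open covering of $\Spec R[1/g]$, which is exact. A complex of $\pi$-adically complete torsion-free modules that is exact modulo $\pi$ is exact, by successive approximation.
\end{proof}

Thus the cohomology of $\CC(f,W)$ depends only on $W$ and $Z=Z(f)$. Two families are compared through their concatenation, and concatenating three shows that these identifications are transitive. We denote this cohomology by $H_Z(W)$. In the same way we get maps $H_Z(W)\to H_{Z'}(W)$ for $Z\subset Z'$, and compatible products
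$$H_Z(W)\ot H_{Z'}(W')\to H_{Z\cap Z'}(W+W').$$
The family $(1)$ shows that $H_\emptyset(W)=0$. The empty family shows that $H(W):=H_{\Spec R}(W)$ is the cohomology of $(\Omega_1,d-\la\,dW)$. If $W'\equiv W$ modulo $\pi$, then $\exp(\la(W'-W))$ converges by \eqref{annulus-eq}, and multiplication by it identifies $H_Z(W)$ with $H_Z(W')$.

\subsection{The residue pairing}

Let $f_1,\dots,f_n\in A$ reduce to a system of parameters of $R$. For each $N$ the fraction $a/(f_1\cdots f_n)$ defines a class in the local cohomology $H^n_{(x)}(A/\pi^N)$, which is free over $\OO/\pi^N$ on the monomials with all exponents negative. The Grothendieck residue $\Res\left[\begin{smallmatrix}a\,dx\\ f_1,\dots,f_n\end{smallmatrix}\right]\in\OO$ is the limit over $N$ of the coefficients of $(x_1\cdots x_n)^{-1}$ in these classes. For its standard properties see \cite[III.9]{Ha}.

Define $\int:H_\m(0)\to L$ using the family $x=(x_1,\dots,x_n)$. It vanishes in degrees other than $2n$, and sends $a\prod_i(dx_i\,e_i)$ to the coefficient of $(x_1\cdots x_n)^{-1}$ in $a$. This functional kills coboundaries. For any $f$ as above, in the complex $\CC(f,0)$ we have
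\begin{equation}\label{int-eq}
\int\frac{a}{f_1^{m_1}\cdots f_n^{m_n}}\prod_i(dx_i\,e_i)=\Res\begin{bmatrix}a\,dx\\ f_1^{m_1},\dots,f_n^{m_n}\end{bmatrix}.
\end{equation}
Indeed, by the proof of Lemma \ref{cech-lem}, for $a\in A$ the integrand lifts to an integral \v Cech cocycle of $n$-forms in $\CC((f,x),0)$. This cocycle is $\nabla$-closed, and modulo $\pi^N$ its projections to $\CC(f,0)$ and $\CC(x,0)$ represent the same local cohomology class.

For $Z\cap Z'=\{\m\}$ we obtain the pairing
$$H_Z(-W)\ot H_{Z'}(W)\to L,\qquad\langle\xi,\eta\rangle=\int\xi\eta .$$
The following result describes it for isolated critical points. It is not needed for the proof of the Riemann-Roch formulas.

\begin{prop}\label{mu-prop}
Let $W$ lift $w\in\m^2$ with $\mu<\infty$. Then $H_\m(W)\to H(W)$ is an isomorphism, $H(W)$ is concentrated in degree $n$ and has dimension $\mu$, and the resulting pairing between $H(-W)$ and $H(W)$ is perfect.
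\end{prop}

\begin{proof}
Up to a scalar, $(\Omega_g,d-\la\,dW)$ is the Koszul complex of the commuting operators $T_i=\pa_iW-\la^{-1}\pa_i$ on $L\ot A_g$. We claim that $\|T_i^m-(\pa_iW)^m\|<1$ for some $m$. If $p=0$, take $m=1$. Let $p>0$. The element $(\pa_i-\la\pa_iW)^ma/m!$ is the coefficient of $s^m$ in
$$\exp\bigl(-\la(W(\dots,x_i+s,\dots)-W(x))\bigr)\cdot a(\dots,x_i+s,\dots).$$
Expanding the exponential, we get
$$T_i^m=(\pa_iW)^m+\sum_{j=0}^{m-1}\frac{m!}{j!}(-\la)^{j-m}B_j,$$
where the operators $B_j$ preserve $A_g$. If $m$ is a power of $p$, then $|m!|=\om^{m-1}$, while $|j!|\ge\om^{j-1}$ for $j\ge1$. So the coefficient of $B_j$ has absolute value at most $(\om/|\la|)^{m-j}$ for $j\ge1$, and $\om^{-1}(\om/|\la|)^m$ for $j=0$. The claim follows on taking $m$ large.

Hence $T_i$ is invertible when $\pa_iW$ divides $g$. For $f=(\pa_iW)$ all the complexes $\Omega_{f_I}$ with $I\ne\emptyset$ are therefore acyclic, which proves the first assertion.

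Now take $g=1$, and write $K(\cdot)$ for cohomological Koszul complexes. On $\OO_L\ot A$ the operators $T_i^m$ reduce to the regular sequence $(\pa_iw)^m$. So the cohomology of $K(T^m)$ is a space $V$ of dimension $m^n\mu$ in degree $n$. The complex $K(T,T^m)$ contains $K(T)$ as a direct summand, and is quasi-isomorphic to the Koszul complex of $T$ on $V$, placed in degrees $\ge n$. Thus $H(W)$ is finite-dimensional and lies in degree $n$. Its dimension is $\mu$, since in the derived category $K(T^m)$ is an iterated extension of $m^n$ copies of $K(T)$.

Finally, $\CC(x,-W)$ is quasi-isomorphic, up to a shift, to the twisted de Rham complex of the Banach space with orthonormal basis the monomials with all exponents negative. The residue identifies the dual complex with $(\Omega_1,d-\la\,dW)$. The cohomology is finite-dimensional, so the differentials have closed images. As $L$ is discretely valued, the Hahn-Banach theorem shows that the pairing is perfect.
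\end{proof}

\section{Chern character}

\subsection{Technical lemmas}

By \eqref{annulus-eq} we can choose a real number $\rho$ with
$$\om/|\la|<\rho<(\om/|\la|)^{1/2}<1.$$
For a family $f=(f_a)$ introduce even variables $z_a$. Let $\TT(f,W)$ be the Banach algebra of forms $\sum z^\ga dz_I\,\eta_{\ga,I}$ with $\eta_{\ga,I}\in\Omega_1$ and $\rho^{|\ga|}\|\eta_{\ga,I}\|\to0$, the norm being the maximum of these numbers. We equip it with the differential
$$\nabla'=d-\la\,dU,\qquad U=W+\sum_az_af_a .$$
Define the \emph{Laplace transform} by
$$\LL(z^\ga dz_I\,\eta)=(-1)^{|I|}e_I\prod_{a\in I}\frac{\ga_a!}{(\la f_a)^{\ga_a+1}}\cdot\eta$$
if $\ga_a=0$ for all $a\notin I$, and by zero otherwise.

\begin{lem}
The map $\LL:\TT(f,W)\to\CC(f,W)$ is a continuous morphism of complexes. It commutes with the products associated with concatenation of families.
\end{lem}

\begin{proof}
By \eqref{fact-eq}, the sequence $|m!|\,|\la|^{-m}\rho^{-m}$ is bounded, which gives continuity. Compatibility with products is clear. It reduces the identity $\LL\nabla'=\nabla\LL$ to the case of one variable $z$, with $W=0$, and of the forms $z^m$ and $z^mdz$. We have
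$$\nabla'(z^m)=(mz^{m-1}-\la fz^m)dz-\la z^{m+1}df .$$
Its transform is $e$ for $m=0$ and is zero for $m>0$, and this equals $\nabla\LL(z^m)$. Next, $\nabla'(z^mdz)=\la z^{m+1}dz\,df$ has transform
$$-e\,\frac{(m+1)!\,\la\,df}{(\la f)^{m+2}}=\nabla\Bigl(-e\,\frac{m!}{(\la f)^{m+1}}\Bigr).\qedhere$$
\end{proof}

A \emph{lifted datum} for $(f,W)$ consists of odd matrices $\de$ and $h_a$ over $A$ such that
\begin{equation}\label{datum-eq}
\de^2\equiv W,\qquad[\de,h_a]\equiv f_a\pmod\pi,
\end{equation}
and of a connection form $\Gamma=\sum dx_i\,\Gamma_i$, where the $\Gamma_i$ are even matrices over $A$. We need $\Gamma$ only to change bases, and take it to be zero unless it is mentioned. Put
$$D=\de+\sum_az_ah_a,\qquad\mathbb A=d+\Gamma+tD,\qquad\Theta=\mathbb A^2-\la U .$$
For $\Gamma=0$ we have $\Theta=\la(D^2-U)+t\,dD$.

\begin{lem}\label{Phi-lem}
(i) The series $\Phi=\str\exp(-\Theta)$ converges to an even cocycle in $\TT(f,W)$.

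(ii) Suppose that $\de$, $h_a$ and $\Gamma$ have entries in $A[s]$ and satisfy \eqref{datum-eq}, with $f$ and $W$ independent of $s$. Then the cocycles $\Phi$ for $s=0$ and $s=1$ are cohomologous.
\end{lem}

\begin{proof}
(i) The part of $\Theta$ of form degree zero is $\la$ times
$$D^2-U=(\de^2-W)+\sum_az_a([\de,h_a]-f_a)+\Bigl(\sum_az_ah_a\Bigr)^2 .$$
So its norm is at most $r=|\la|\max(|\pi|,\rho^2)$, and $r<\om$. The remaining part of $\Theta$ has positive form degree, and so occurs a bounded number of times in any nonzero product. Hence $\|\Theta^m\|=O(r^m)$, and the series converges by \eqref{fact-eq}.

The identity $[\mathbb A,\mathbb A^2]=0$ gives $[\mathbb A,\Theta]=-\la\,dU$. Since $dU$ commutes with $\Theta$, and $\str$ vanishes on commutators of matrix-valued forms, we get
$$d\Phi=\str[\mathbb A,\exp(-\Theta)]=\la\,dU\cdot\Phi .$$

(ii) Adjoin the variables $s$ and $ds$, and give $s$ a norm $\rho'>1$. The matrix $\la(D^2-U)$ is a polynomial in $s$ with coefficients of norm at most $r$. So its norm is still less than $\om$ if $\rho'$ is close to $1$. The proof of (i) then gives a cocycle $\Phi(s)+ds\,\Psi(s)$, whence $\pa_s\Phi(s)=\nabla'\Psi(s)$. Write $\Psi(s)=\sum\Psi_ms^m$. The norms $\|\Psi_m\|$ decay exponentially and $|1/(m+1)|\le m+1$. Therefore $\sum\Psi_m/(m+1)$ converges, and its coboundary is $\Phi(1)-\Phi(0)$.
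\end{proof}

\subsection{Construction of the Chern character}

\begin{defn}
Let $W\in A$ lift $w$, and let $E\in\MF(w)$ be supported on $Z$. Choose a homogeneous basis of $E$ and a lifted datum in which $\de$ lifts $\de_E$ and $Z(f)=Z$. Such a datum exists, because high powers of equations of $Z$ are null-homotopic on $E$. The \emph{Chern character} of $E$ is the class
$$\ch_Z(E)=[\LL\,\str\exp(-\Theta)]\in H_Z(W).$$
\end{defn}

\begin{prop}\label{ch-prop}
(i) The class $\ch_Z(E)$ does not depend on the basis or on the lifted datum. It maps to $\ch_{Z'}(E)$ when $Z\subset Z'$.

(ii) If $\phi:E\to F$ is a closed even morphism of factorizations supported on $Z$, then $\ch_Z(\mathrm{Cone}(\phi))=\ch_Z(F)-\ch_Z(E)$. Homotopy equivalent factorizations have the same Chern character.

(iii) If $E\in\MF(w)$ and $E'\in\MF(w')$ are supported on $Z$ and $Z'$, then $\ch_{Z\cap Z'}(E\ot E')=\ch_Z(E)\ch_{Z'}(E')$ in $H_{Z\cap Z'}(W+W')$.
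\end{prop}

\begin{proof}
(i) Two choices of $(\de,\Gamma)$ are joined by a linear path, to which Lemma \ref{Phi-lem}(ii) applies. A change of basis lifts to an invertible even matrix $g$ over $A$. Replacing $(\de,h_a,0)$ by $(g^{-1}\de g,g^{-1}h_ag,g^{-1}dg)$ conjugates $\mathbb A$, and so preserves $\Phi$. Finally, given two families $(f_a,h_a)$ and $(f'_a,h'_a)$, the cocycle $\LL\Phi$ of their concatenation projects to the cocycle of each of them. Indeed, setting $e'_a=0$ after applying $\LL$ amounts to setting $z'_a=dz'_a=0$ before. This proves both assertions.

(ii) The Chern character is additive on direct sums. By (i) it vanishes on contractible factorizations, since $H_\emptyset(W)=0$. Let $\de^0$ be the differential of $F\oplus E[1]$, and choose equations $f_a\in R$ of $Z$ and block diagonal $h_a$ with $[\de^0,h_a]=f_a$. The cone of $s\phi$ has differential $\de^s=\de^0+s\phi$. We have $[\de^s,h_a]=f_a+s\psi_a$, where $\psi_a=[\phi,h_a]$ is strictly triangular, so that $\psi_a^2=0$. The operator $f_a+s\psi_a$ commutes with $\de^s$, and hence so does $f_a-s\psi_a$. Therefore
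$$[\de^s,h_a(f_a-s\psi_a)]=f_a^2 .$$
Lifting these matrices to $A[s]$ and applying Lemma \ref{Phi-lem}(ii), we get $\ch_Z(\mathrm{Cone}(\phi))=\ch_Z(F)+\ch_Z(E[1])$. The case $\phi=\mathrm{id}$ shows that $\ch_Z(E[1])=-\ch_Z(E)$. Both assertions follow.

(iii) Use the datum formed by $\de\ot1+1\ot\de'$ and the operators $h_a\ot1$ and $1\ot h'_a$. The corresponding $\Theta$ is the sum of the commuting elements $\Theta_E\ot1$ and $1\ot\Theta_{E'}$. Hence $\Phi$ is the product of the cocycles of $E$ and $E'$, and the same holds for $\LL\Phi$.
\end{proof}

\begin{ex}\label{rank-one-ex}
Suppose that $D=a\iota+b\theta$ on $\bigwedge(\theta)$. Then $D^2=ab$ and $(dD)^2=-da\,db\,(\iota\theta-\theta\iota)$. Since $\str(\iota\theta)=1=-\str(\theta\iota)$, we get
\begin{equation}\label{rank-one-eq}
\Phi=-\la\,da\,db\,\exp(-\la(ab-U)).
\end{equation}
For $\{x_i,0\}$ take $W=0$, $f=x_i$ and $h=\theta$. Then $a=x_i$ and $b=z$, so $\Phi=\la\,dz\,dx_i$ and $\LL\Phi=x_i^{-1}dx_i\,e$. By multiplicativity, $\int\ch_\m(\Kos(x))=1$.
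\end{ex}

\section{Hirzebruch-Riemann-Roch formula}

\subsection{Arbitrary potentials}

\begin{prop}\label{index-prop}
If $C\in\MF(0)$ is supported on $\{\m\}$, then $\chi(C)=\int\ch_\m(C)$.
\end{prop}

\begin{proof}
Let $M$ be as in Lemma \ref{def-lem}. Lift its differential and the null-homotopies of the $x_i^N$ to matrices over $A[s]$. Lemma \ref{Phi-lem}(ii) gives $\ch_\m(M|_{s=1})=\ch_\m(M|_{s=0})$. By Proposition \ref{ch-prop}(ii), this means that $\ch_\m(C)=\chi(C)\ch_\m(\Kos(x))$. It remains to use Example \ref{rank-one-ex}.
\end{proof}

\begin{thm}\label{HRR-thm}
Let $k$ be any field and $w\in\m$ any potential. Let $E,F\in\MF(w)$ be supported on closed sets $Z$ and $Z'$ with $Z\cap Z'=\{\m\}$. Such sets exist whenever $\Hom^*(E,F)$ is finite-dimensional. Then in the field $L$ of characteristic zero we have
$$\chi(E,F)=\langle\ch_Z(E^*),\ch_{Z'}(F)\rangle .$$
\end{thm}

\begin{proof}
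The existence of $Z$ and $Z'$ is Lemma \ref{supp-lem}(iii). Apply Proposition \ref{index-prop} to $F\ot E^*$, and use Proposition \ref{ch-prop}(iii) with the lifts $W$ and $-W$.
\end{proof}

\subsection{Isolated singularities}

Now assume that $w\in\m^2$ and $\mu<\infty$, and use the notation \eqref{c-eq} and \eqref{Resm-eq}. We have $W(y)-W(x)=\sum u_iv_i$, and $v_i\equiv\pa_iW$ modulo $(u)$. So $(u,v)$ reduces to a system of parameters of $k[[x,y]]$, and $\Res_0(a,b)$ is the residue of $ab\,dx$ with respect to $\pa_1W,\dots,\pa_nW$.

\begin{thm}\label{closed-thm}
For all $E,F\in\MF(w)$ and all lifts of $w$, $\de_E$ and $\de_F$, we have in $K$
$$\chi(E,F)=(-1)^{\binom n2}\sum_{i,j\ge0}(-1)^j\Res_{i+j}\bigl(c_i(E),c_j(F)\bigr).$$
A term with $i+j=m$ has absolute value at most $\om^{-2n}(m+1)^n|\pi|^m$.
\end{thm}

\begin{proof}
We work with the $2n$ variables $(y,x)$. Let $G=F(y)\ot E^*(x)$, a factorization of $w(y)-w(x)$, and let $\Delta=\bigotimes_i\{u_i,-v_i\}$. Then $C=\Delta\ot G$ is a complex.

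The projection onto the part of degree zero in $\theta$, taken modulo $(u)$, is a surjective morphism of complexes $C\to F\ot_RE^*$. On its kernel the Koszul differential $\sum u_i\iota_i$ is exact, so it has an odd $k$-linear contraction $\kappa$ raising the degree in $\theta$ by one. The other terms of $\de_C$ do not lower this degree. Hence $[\de_C,\kappa]$ is unipotent and the kernel is acyclic. Thus $\chi(E,F)=\chi(C)$.

On $\Delta$ the functions $u_i$ and $v_i$ have the null-homotopies $\theta_i$ and $-\iota_i$. So $\Delta$ is supported at the closed point, and Propositions \ref{index-prop} and \ref{ch-prop}(iii) give
\begin{equation}\label{triple-eq}
\chi(E,F)=\int\LL\Phi_\Delta\cdot\Phi_F(y)\cdot\Phi_{E^*}(x).
\end{equation}
Here $\Phi_F$ and $\Phi_{E^*}$ are formed with the empty family, and the product lies in the complex of the family $(u_1,v_1,\dots,u_n,v_n)$. Only the terms containing all the corresponding variables $e_1,e'_1,\dots,e_n,e'_n$ contribute.

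For one factor $\{u,-v\}$ of $\Delta$ we have $D=(u-z')\iota+(z-v)\theta$ and $D^2-U=-zz'$. By \eqref{rank-one-eq}, the part of its form $\Phi$ divisible by $dz\,dz'$ is $-\la\exp(\la zz')\,dz\,dz'$. The Laplace transform of this is
$$-\sum_{m\ge0}\frac{m!}{(\la uv)^{m+1}}\;e\,e' .$$
It contains no $dx$ or $dy$. So only the components of degree $n$ of $\Phi_F$ and $\Phi_{E^*}$ contribute to \eqref{triple-eq}. If $n$ is odd, these vanish, and so do all the $c_j$, being supertraces of odd matrices. The theorem holds in this case.

Let $n$ be even. In $\Phi_F=\str\exp(-\la\eps-t\,d\de)$ we move the $n$ differentials to the left past the odd matrices $\pa_i\de$. This gives the sign $(-1)^{\binom n2}$, which is the sign of reversing their order. So the component of degree $n$ is
$$\la^{n/2}\sum_j(-\la)^jc_j(F)(y)\,dy .$$
For $E^*$ we use the dual $\de^*$ of the chosen lift, whose error is $-\eps^T$. For odd matrices we have $X^*Y^*=-(YX)^T$. Transposing each product in \eqref{c-eq} therefore gives
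$$c_i(E^*)=(-1)^i(-1)^{n/2}(-1)^{\binom n2}c_i(E)=(-1)^ic_i(E).$$
So the component of degree $n$ of $\Phi_{E^*}$ is $\la^{n/2}\sum_i\la^ic_i(E)(x)\,dx$.

We now evaluate \eqref{triple-eq} by \eqref{int-eq}. The sign $(-1)^n$ from the factors of $\Delta$, and the sign $(-1)^{\binom{2n}2}$ from interlacing the differentials with the \v Cech variables, are both $1$. Reordering the denominators as in \eqref{Resm-eq} gives $(-1)^{\binom n2}$. The result is
\begin{equation}\label{laurent-eq}
\chi(E,F)=(-1)^{\binom n2}\sum_{i,j,m\ge0}(-1)^j\la^{i+j-m}\Res_m\bigl(c_i(E),c_j(F)\bigr).
\end{equation}
By \eqref{fact-eq} we have
$$\|c_i\|\le|\pi|^i\om^{-n-i},\qquad|\Res_m(a,b)|\le(m+1)^n\om^m\|a\|\,\|b\| .$$
These estimates give the stated bound. They also show that the terms of \eqref{laurent-eq} tend to zero, so its right-hand side is a Laurent series in $\la$ over $K$ converging on the annulus \eqref{annulus-eq}. The equality \eqref{laurent-eq} holds for every $\la\in\overline K$ in this annulus, as we may take $L=K(\sqrt\la)$. Hence the Laurent series is constant, and its constant term equals $\chi(E,F)$.
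\end{proof}

\begin{rem}\label{tjurina-rem}
As in \cite{PV}, call $w$ an isolated singularity if $R/(w,\pa_1w,\dots,\pa_nw)$ is finite-dimensional. For $p>0$ this does not imply $\mu<\infty$. However, let $k'=k(a_1,\dots,a_n)$ with the $a_i$ indeterminates, and put $g=1+\sum a_ix_i$. Extending scalars to $k'$ and replacing $(\de_0,\de_1)$ by $(\de_0,g\de_1)$ preserves the dimensions of the $\Hom$-spaces. We claim that $gw$ has finite Milnor number, so that Theorem \ref{closed-thm} covers all isolated singularities.

The localization $B$ of $R[a]$ at $\m R[a]$ has dimension $n$ and completion $k'[[x]]$. Suppose that a non-maximal prime $\q\subset B$ contains all the elements $\pa_i(gw)=g\,\pa_iw+a_iw$. Then $\p=\q\cap R\ne\m$, and $w\notin\p$ because the singularity is isolated. In $k(\q)$ the elements $a_i/g=-\pa_iw/w$ and $1/g=1-\sum x_ia_i/g$ lie in $k(\p)$, and hence so do the $a_i$. Thus $\q$ defines a closed point of the fibre $\Spec k(\p)[a]$. Its height is then at least $n$, a contradiction.

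In particular, $\chi=0$ for isolated singularities in an odd number of variables. For earlier proofs of this vanishing, conjectured by Dao, see \cite{PV,MPSW,W}.
\end{rem}

\begin{rem}
The $\pa_iw$ are null-homotopic on $F\ot E^*$. So the reduction of this complex modulo $(\pa_1w,\dots,\pa_nw)$ has cohomology of dimension $2^n\dim\Hom^*(E,F)$. Hence $\chi(E,F)$ lies between $\pm2^{-n}\mu\cdot\mathrm{rk}E\cdot\mathrm{rk}F$. Together with the bound in Theorem \ref{closed-thm}, this shows that for $p>0$ an explicit finite partial sum determines $\chi(E,F)$.
\end{rem}

\begin{ex}
Let $W=x_1x_2$ and $E=F=\{x_1,x_2\}$. Take the obvious lift for $E$, and the lift $\{x_1,(1+\pi)x_2\}$ for $F$. Then $c_0(E)=-1$, the other $c_i(E)$ vanish, and $c_j(F)=-(1+\pi)(\pi x_1x_2)^j/j!$. We have $y_1y_2=(u_1+v_2)v_1$ and $dy\,dx=-du\,dv$, so $\Res_j(1,(x_1x_2)^j)=-j!$. The series becomes $(1+\pi)\sum_j(-\pi)^j=1$, which is $\chi(E,E)$.
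\end{ex}

\begin{ex}
Let $w=x_1^4+\dots+x_4^4$ over $\overline{\mathbb F}_p$, with $p\equiv3\pmod4$. The corresponding quartic surface has Picard number $22$ \cite{Ta}. On graded factorizations $\chi$ is, up to a nonzero factor, the intersection form on primitive divisor classes \cite{MPSW}, so it has rank $21$. For any homogeneous lifts, $c_0(E)$ has degree $4$, and the part of degree $4$ of the Milnor ring has dimension $19$. So no choice of homogeneous lifts makes the first term of the series sufficient.
\end{ex}

\subsection{The Cardy condition and the equivariant case}

Let $k$ be algebraically closed. We take for $\OO$ the Witt vectors if $p>0$ and $k[[\pi]]$ if $p=0$, and write $c\mapsto[c]$ for the Teichm\"uller lift or the inclusion, respectively. The \emph{Brauer supertrace} $\Str(T)\in\OO$ of an even operator on a finite-dimensional $\Z/2$-graded space is the sum of the lifts of its eigenvalues on the even part, minus the same sum for the odd part. It reduces to the supertrace modulo $\pi$.

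Let $E,F,Z,Z'$ be as in Theorem \ref{HRR-thm}, and let $g$ be a $k$-algebra automorphism of $R$ fixing $w$. A \emph{$g$-endomorphism} of a factorization is a homogeneous $g$-semilinear operator supercommuting with the differential. Let $\alpha$ and $\beta$ be $g$-endomorphisms of $E^*$ and $F$ of the same parity. Then $\beta\ot\alpha$ induces an even operator $m_{\alpha,\beta}$ on $\Hom^*(E,F)$. For $g=1$ these are the operators occurring in the Cardy condition. In characteristic zero, twisted traces of this kind were studied in \cite{Po}.

A $g$-semilinear operator $T$ on a finitely generated module $M$ acts on the finite-dimensional spaces $M/\m^NM$. Its semisimple parts on these spaces define an operator $T_s$ on $M$. Semisimple parts are compatible with tensor products and intertwining maps. So $g_s$ is an automorphism fixing $w$, and $\beta_s$ is a $g_s$-endomorphism of the same parity as $\beta$, provided that $\beta$ is even or $p\ne2$.

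Choose the variables so that $g_s(x_i)=a_ix_i$. Let $I$ be the ideal generated by the $x_i$ with $a_i\ne1$, let $w_g$ be the image of $w$ in the power series ring $R/I$, and put
$$d_g=\prod_{a_i\ne1}(1-[a_i]).$$
The module $F$ has a basis of eigenvectors of $\beta_s$, and $g_s$ acts trivially on $R/I$. So $F/IF=\bigoplus_{b\in k}F_b$, where $F_b$ is the free $R/I$-module on which $\beta_s=b$. If $\beta$ is even, each $F_b$ is a factorization of $w_g$, and we put
$$\tau^F(\beta)=\sum_b[b]\ch(F_b).$$
If $\beta$ is odd and $p\ne2$, fix $\zeta\in k$ with $\zeta^2=-1$. For $b\ne0$ the operator $\de_F+x_0b^{-1}\beta_s$ makes $(F_b\oplus F_{-b})[[x_0]]$ a factorization $\widehat F_b$ of $w_g+x_0^2$. In this case we put $\tau^F(\beta)=\sum[b]\ch(\widehat F_b)$, where $b$ runs over representatives of $k^*/\{\pm1\}$. We define $\tau^{E^*}(\alpha)$ in the same way, with $x_0$ replaced by $\zeta x_0$ in the odd case. All these Chern characters are taken with supports in $Z'\cap\Spec R/I$ or $Z\cap\Spec R/I$. This is allowed in the odd case because $x_0$ is null-homotopic on $\widehat F_b$.

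\begin{thm}\label{cardy-thm}
(i) If $\alpha$ and $\beta$ are even, then
$$\Str(m_{\alpha,\beta})=d_g^{-1}\langle\tau^{E^*}(\alpha),\tau^F(\beta)\rangle .$$

(ii) If they are odd and $p\ne2$, the same formula holds with the right-hand side multiplied by $2[\zeta]$.

(iii) If they are odd and $p=2$, the Frobenius automorphism of $\OO$ sends $\Str(m_{\alpha,\beta})$ to $\Str(m_{\alpha^2,\beta^2})$, which is given by (i).
\end{thm}

\begin{proof}
Part (iii) holds because Frobenius sends $[c]$ to $[c^2]$.

In the other cases let $C=F\ot E^*$ and $T=\beta\ot\alpha$. We have $T_s=\beta_s\ot\alpha_s$. This is clear in the even case. In the odd case the sign rule replaces $\beta$ by $\beta J$, where $J$ is the grading operator, and we need $(\beta J)_s=\beta_sJ$. The operator $\beta_sJ$ is semisimple because its square $-\beta_s^2$ is semisimple with the same kernel and $p\ne2$. It commutes with $(\beta-\beta_s)J$, which is nilpotent modulo each $\m^N$. This proves the claim.

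By the Artin-Rees lemma, $H(C)$ embeds in $H(C/\m^NC)$ for large $N$. So $T_s$ induces the semisimple part of $m_{\alpha,\beta}$. Since $T_sx_i=a_ix_iT_s$, the exact sequence $0\to C\xrightarrow{x_i}C\to C/x_iC\to0$ shows that passing to $C/x_iC$ multiplies the Brauer supertrace on cohomology by $1-[a_i]$. Iterating, we get
$$d_g\Str(m_{\alpha,\beta})=\Str\bigl(T_s\mid H(C/IC)\bigr).$$
In the even case $T_s$ acts on the summand $F_b\ot(E^*)_a$ of $C/IC$ by the scalar $ab$. So (i) follows from Theorem \ref{HRR-thm} over $R/I$.

In the odd case $T_s$ vanishes on the summands with $ab=0$. On the summand $C'=(F_b\oplus F_{-b})\ot((E^*)_a\oplus(E^*)_{-a})$ with $ab\ne0$, it equals $ab\,\sigma_1\sigma_2$. Here $\sigma_1=b^{-1}\beta_s\ot1$ and $\sigma_2=1\ot a^{-1}\alpha_s$ are anticommuting odd involutions. Let $C_\pm\subset C'$ be the subcomplexes on which $\sigma_1\sigma_2=\pm\zeta$. They are interchanged by $\sigma_1$, so the contribution of $C'$ is $2[\zeta ab]\chi(C_+)$.

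The tensor product of the two factorizations in the variable $x_0$ is $C'[[x_0]]$ with the differential $\de_{C'}+x_0(\sigma_1+\zeta\sigma_2)$. The operator $\sigma_1+\zeta\sigma_2$ vanishes on $C_+$, and restricts to the isomorphism $2\sigma_1:C_-\to C_+$. So this tensor product is quasi-isomorphic to $C_+$. Theorem \ref{HRR-thm} over $(R/I)[[x_0]]$ now gives (ii).
\end{proof}

Let a finite group $G$ act on $R$ and fix $w$, and let $E$ and $F$ be $G$-equivariant. Part (i) computes the Brauer character of the virtual representation $\Hom^0(E,F)-\Hom^1(E,F)$, and hence all its composition multiplicities. We can state this in the form of \cite[Thm.\ 4.2.1]{PV}.

\begin{cor}
For a finite-dimensional projective $kG$-module $P$ with Brauer character $\varphi_P$ we have
$$\chi\bigl(\Hom_G(P,\Hom^*(E,F))\bigr)=\frac1{|G|}\sum_g\varphi_P(g^{-1})\,d_g^{-1}\langle\tau^{E^*}(g),\tau^F(g)\rangle,$$
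where $g$ runs over the elements whose order is invertible in $k$. If $|G|$ is invertible in $k$, the case $P=k$ gives the integer $\chi(\Hom^*(E,F)^G)$.
\end{cor}

\begin{proof}
For every finite-dimensional $kG$-module $V$ one has $\dim\Hom_G(P,V)=|G|^{-1}\sum_g\varphi_P(g^{-1})\varphi_V(g)$, with the same range of summation \cite[Sec.\ 18.1]{Se}. Combine this with Theorem \ref{cardy-thm}(i).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A.~Adolphson, S.~Sperber, \emph{Dwork cohomology, de Rham cohomology, and hypergeometric functions}, Amer. J. Math. 122 (2000).
\bibitem{At} M.~F.~Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. 19 (1968).
\bibitem{BRTV} A.~Blanc, M.~Robalo, B.~To\"en, G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, arXiv:1607.03012.
\bibitem{BW1} M.~K.~Brown, M.~E.~Walker, \emph{A Chern-Weil formula for the Chern character of a perfect curved module}, arXiv:1806.08484.
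\bibitem{BW2} M.~K.~Brown, M.~E.~Walker, \emph{A proof of a conjecture of Shklyarov}, arXiv:1909.04088.
\bibitem{CM} N.~Carqueville, D.~Murfet, \emph{Adjunctions and defects in Landau-Ginzburg models}, arXiv:1208.1481.
\bibitem{CKS} D.~Choa, B.~Kim, B.~Sreedhar, \emph{Riemann-Roch for stacky matrix factorizations}, arXiv:2202.04418.
\bibitem{Cr} M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.
\bibitem{Dw} B.~Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES 12 (1962).
\bibitem{DM} T.~Dyckerhoff, D.~Murfet, \emph{Pushing forward matrix factorisations}, arXiv:1102.2957.
\bibitem{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.
\bibitem{MPSW} W.~F.~Moore, G.~Piepmeyer, S.~Spiroff, M.~E.~Walker, \emph{Hochster's theta invariant and the Hodge-Riemann bilinear relations}, Adv. Math. 226 (2011).
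\bibitem{PeV} A.~Petrov, V.~Vologodsky, \emph{On the periodic topological cyclic homology of DG categories in characteristic $p$}, arXiv:1912.03246.
\bibitem{Po} A.~Polishchuk, \emph{Lefschetz type formulas for dg-categories}, arXiv:1111.0728.
\bibitem{PV} A.~Polishchuk, A.~Vaintrob, \emph{Chern characters and Hirzebruch-Riemann-Roch formula for matrix factorizations}, Duke Math. J. 161 (2012), arXiv:1002.2116.
\bibitem{Q} D.~Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985).
\bibitem{Sa} K.~Saito, \emph{The higher residue pairings $K_F^{(k)}$ for a family of hypersurface singular points}, Proc. Sympos. Pure Math. 40, Part 2 (1983).
\bibitem{Se} J.-P.~Serre, \emph{Linear representations of finite groups}, Springer, 1977.
\bibitem{Shk} D.~Shklyarov, \emph{Matrix factorizations and higher residue pairings}, arXiv:1306.4878.
\bibitem{Sho} M.~Shoemaker, \emph{A localized Chern character for matrix factorizations and Hirzebruch-Riemann-Roch}, arXiv:2612.50548.
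\bibitem{Ta} J.~Tate, \emph{Algebraic cycles and poles of zeta functions}, in: Arithmetical Algebraic Geometry, Harper \& Row, 1965.
\bibitem{W} M.~E.~Walker, \emph{On the vanishing of Hochster's $\theta$ invariant}, Ann. K-Theory 2 (2017).
\end{thebibliography}

\end{document}
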